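\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bQ{\mathbb Q}\def\bZ{\mathbb Z}\def\bP{\mathbb P}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cI{\mathcal I}
\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cT{\mathcal T}\def\cW{\mathcal W}
\def\fH{\mathfrak H}\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fm{\mathfrak m}
\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fs{\mathfrak s}\def\fu{\mathfrak u}
\def\ii{\mathrm i}\def\eps{\varepsilon}\def\GQ{\mathrm{GL}_2^+(\bQ)}
\DeclareMathOperator{\SL}{SL}
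\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Ax--Schanuel for iterated integrals]{An Ax--Schanuel theorem for iterated integrals of quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Ax--Schanuel inequality for $\tau$, $q=e^{2\pi\ii\tau}$ and all iterated integrals of quasimodular forms for $\SL_2(\bZ)$. Unexpected algebraic relations between these functions at several arguments have only two sources: the action of $\GQ$, and monomial relations in $q$ and the discriminant $\Delta$. We also determine the relations caused by $\GQ$, for all congruence subgroups. In particular, the iterated integrals of Manin and Brown are characterized by the existence of a single non-affine functional equation.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mahler \cite{Mah}, the functions $\tau$, $q=e^{2\pi\ii\tau}$ and the Eisenstein series $E_2,E_4,E_6$ on the upper half-plane $\fH$ are algebraically independent. Let $\cI^{QM}$ be the algebra obtained from the ring $\bC[E_2,E_4,E_6]$ of quasimodular forms by repeatedly adjoining primitives. Matthes \cite{Mat} showed that $\cI^{QM}$ is a polynomial ring over $\bC[E_2,E_4,E_6]$ whose variables are iterated integrals indexed by Lyndon words. At a single argument $\tau$, therefore, these functions satisfy only the relations given by the shuffle product and by integration by parts.

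The identities for which such functions are studied, however, involve several arguments. Examples are modular transformation laws and Hecke relations, and, for other kinds of iterated integrals, addition theorems and the five-term relation. The purpose of this paper is to determine when identities of this sort can occur in $\cI^{QM}$, for arbitrary holomorphic arguments.

Let $Y$ be a connected complex manifold. We call holomorphic maps $\tau_1,\ldots,\tau_n\colon Y\to\fH$ \emph{inequivalent} if none of them is constant and no identity $\tau_i=\gamma\tau_l$ holds with $i\neq l$ and $\gamma\in\GQ$. Our main result is the following, where $\Delta=(E_4^3-E_6^2)/1728$.

\begin{intthm}[Corollary \ref{cor:levelone} below]
Let $\tau_1,\ldots,\tau_n$ be inequivalent, and let $r$ be the generic rank of the map $(\tau_1,\ldots,\tau_n)$. Let $\delta$ be the rank of the group of all $(a,b)\in\bZ^n\times\bZ^n$ for which $\prod_i q(\tau_i)^{a_i}\Delta(\tau_i)^{b_i}$ is constant. If $F_1,\ldots,F_m\in\cI^{QM}[q]$ are algebraically independent over $\bC$, then
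\[
\trdeg_\bC\bC\bigl(F_s(\tau_i):1\le s\le m,\ 1\le i\le n\bigr)\ \geq\ nm-(n-r)-\delta .
\]
\end{intthm}

One can always impose $n-r$ relations, by using them to define $Y\subset\fH^n$. A monomial relation in $q$ and $\Delta$ brings a second relation with it, because $\log q$ and $\log\Delta$ belong to $\cI^{QM}$. The theorem says that nothing else happens.

To treat arguments which are related by $\GQ$, one has to allow modular forms of every level. Let $\cI$ be the closure under integration of the ring of quasimodular forms for all congruence subgroups. Call an integrand $f(\tau)\tau^m d\tau$ \emph{critical} if $f$ is modular of weight $k$ and $0\le m\le k-2$. Iterated integrals of critical integrands are the ones studied by Manin \cite{Man} and Brown \cite{BrMMV}.

\begin{intthm}[Theorem \ref{thm:cusps} and Corollary \ref{cor:funceq} below]
The algebra $\cI_x=\{F\circ\gamma:F\in\cI\}$, for $\gamma\in\GQ$, depends only on the cusp $x=\gamma^{-1}\infty$. The algebras $\cI_x$, $x\in\bP^1(\bQ)$, are algebraically independent over the field generated by $\tau$, quasimodular forms and critical iterated integrals. If $F\in\cI$, and $F\circ\gamma$ is algebraic over $\cI[q]$ for one $\gamma\in\GQ$ with $\gamma\infty\neq\infty$, then $F$ is a polynomial in $\tau$, quasimodular forms and critical iterated integrals.
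\end{intthm}

Along the way we extend the structure theorem of \cite{Mat} to all congruence subgroups, a problem raised there. For related results at one argument, see \cite{BrII,Mat2}, and \cite{BDM} for groups of genus zero. Theorem \ref{thm:main} combines the two situations above, and also allows modular integrands of any level and any weight other than two.

The model for our first theorem is Ax's theorem on the exponential function \cite{Ax}. Its analogue for $j,j',j''$ is due to Pila and Tsimerman \cite{PT}, and we use it in the proof. Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} proved an Ax--Schanuel theorem for flat principal connections, as well as a version combining $\exp$ and $j$. For periods of variations of mixed Hodge structure, see \cite{GK,Chiu,BT}. These results concern finite-dimensional groups, and they are the natural framework for critical iterated integrals. The other elements of $\cI^{QM}$, such as $\int\Delta(\tau)\tau^{11}d\tau$, do not come from linear differential equations on a modular curve: by Corollary \ref{cor:funceq}, their $\SL_2(\bZ)$-translates generate fields of infinite transcendence degree.

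We replace the missing differential Galois group by an infinite-dimensional Lie algebra $\fg$. Although $\SL_2$ does not act on $\cI^{QM}$, each infinitesimal M\"obius transformation extends to a derivation of it, and $\fg$ consists of all such extensions to a suitable larger field. As in \cite{Ax,BCFN}, unexpected relations give a space of linear forms on $\fg^n$ which is stable under its own annihilator. We show that $\mathfrak{sl}_2$ has to act nilpotently on this space, and that this leaves only the forms attached to $q$ and $\Delta$.

All our results concern functions. We prove nothing about values at a given point, where an extension of Nesterenko's theorem \cite{Nes} to iterated integrals remains open.

Section \ref{sec:2} fixes notation and states the results we quote. In Section \ref{sec:3} we describe the algebra generated by all $\GQ$-translates of iterated integrals. The Lie algebra $\fg$ is studied in Section \ref{sec:4}, and the Ax--Schanuel theorem is proved in Section \ref{sec:5}.

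\section{Preliminaries}\label{sec:2}

We write $D=d/d\tau$, and use a prime for the derivative of a rational function of $\tau$.

\subsection{Quasimodular forms}
Let $M_k$ be the space of holomorphic modular forms of weight $k\geq0$ for some congruence subgroup. Put
\[
M_*=\bigoplus_{k\ge0}M_k,\quad M_+=\bigoplus_{k>0}M_k,\quad \eps=\frac{\pi\ii}{6}E_2,\quad QM=M_*[\eps],\quad V=M_*\oplus\bC\eps .
\]
We give $\eps$ the weight two. For $f\in M_k$ we have (cf.\ \cite[\S5]{Zag})
\begin{equation}\label{eqn:serre}
Df=\vartheta f+k\eps f,\qquad D\eps=\eps^2+g,\qquad D\Delta=12\eps\Delta,
\end{equation}
where $\vartheta f\in M_{k+2}$ is the Serre derivative and $g=\pi^2E_4/36$. Thus $D(f\eps^p)$ equals $(k+p)f\eps^{p+1}$ plus terms of lower degree in $\eps$, and induction on this degree gives
\begin{equation}\label{eqn:decomp}
QM=V+D(QM).
\end{equation}

The field $K_M=\Frac M_*$ is algebraic over $\bC(E_4,E_6)$. By Mahler's theorem, $\eps$, $\tau$ and $q$ are algebraically independent over $K_M$. We set
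\[
K_0=K_M(\eps),\qquad K=K_0(\tau),\qquad \Lambda=\bC\bigl[\tau,(\tau-x)^{-1}:x\in\bQ\bigr].
\]
Let $H$ be the derivation of $K$ which kills $\tau$ and multiplies a quasimodular form by its weight. On $K_0$ it satisfies $HD=D(H+2)$.

For each $x\in\bP^1(\bQ)$ fix $\gamma_x\in\SL_2(\bZ)$ with $\gamma_xx=\infty$, taking $\gamma_\infty=1$. Put $t_x=\gamma_x\tau$ and $q_x=e^{2\pi\ii t_x}$. For $x\ne\infty$ we have $\bC[t_x]=\bC[(\tau-x)^{-1}]$, so partial fractions give
\begin{equation}\label{eqn:parfrac}
\Lambda=\bC\oplus\bigoplus_x t_x\bC[t_x].
\end{equation}
For $\gamma\in\GQ$ let $e_\gamma=D\log\Delta(\gamma\tau)$, and write $e_x=e_{\gamma_x}$. Then
\[
e_\infty=12\eps,\qquad e_x=12\eps+\frac{12}{\tau-x}\quad(x\neq\infty).
\]
If $x=\gamma^{-1}\infty$, then $\gamma\tau=at_x+b$ with $a,b\in\bQ$. The quotient $\Delta(\gamma\tau)/\Delta(t_x)$ is then a modular unit, so that $e_\gamma-e_x\in M_2$. It follows that $\Lambda QM$ and $K$ are stable under all substitutions $\tau\mapsto\gamma\tau$.

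\subsection{Iterated integrals and shuffle algebras}
Fix $\tau_0\in\fH$. For holomorphic functions $w_1,\ldots,w_\ell$ on $\fH$, define
\[
J[w_1|\ldots|w_\ell](\tau)=\int_{\tau_0}^\tau w_1(z)\,J[w_2|\ldots|w_\ell](z)\,dz,
\]
the empty word being sent to $1$. Another base point, or the regularization at $\ii\infty$ used in \cite{Mat}, changes this function by a $\bC$-linear combination of the $J[w_1|\ldots|w_i]$ with $i<\ell$.

For a vector space $\cW$ of holomorphic functions, let $\bC\langle\cW\rangle=\bigoplus_\ell\cW^{\otimes\ell}$, endowed with the shuffle product. Then $J$ is an algebra homomorphism on $\bC\langle\cW\rangle$. We call $\ell$ the \emph{length}, and elements of $\cW$ \emph{letters}. We use three known facts.
\begin{enumerate}
\item[(S1)] (Radford \cite{Rad}.) The algebra $\bC\langle\cW\rangle$ is the polynomial ring on the Lyndon words in any totally ordered basis of $\cW$.
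\item[(S2)] (Ree; see \cite[Theorem 3.1]{Reu}.) Let $\ell\ge1$. An element of $\cW^{\otimes\ell}$ which is orthogonal to all Lie polynomials of degree $\ell$ in elements of the dual space $\cW^*$ is a linear combination of shuffle products of two non-empty words.
\item[(S3)] (\cite[Theorem 2.1]{DDMS}.) If $\cW\subset K$ and $\cW\cap DK=0$, then the $K$-linear extension of $J$ to $K\otimes\bC\langle\cW\rangle$ is injective.
\end{enumerate}

\subsection{Results from differential algebra}
All fields below contain $\bC$, and $\Omega_E$ denotes the K\"ahler differentials of $E$ over $\bC$. Elements of $E$ are algebraically independent over $\bC$ if and only if their differentials are linearly independent. For a subfield $E'\subset E$, the map $\Omega_{E'}\otimes_{E'}E\to\Omega_E$ is injective.
\begin{enumerate}
\item[(D1)] (Kolchin \cite{Kol}.) Let $E$ be a $D$-stable field of meromorphic functions on $\fH$. If non-zero meromorphic functions $u_s$ with $Du_s/u_s\in E$ are algebraically dependent over $E$, then $\prod u_s^{m_s}\in E$ for some integers $m_s$, not all zero.
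\item[(D2)] (Ax; see \cite[Proposition 4]{Ros}.) Let $u_s\in E^\times$ and $v\in E$, and let $c_s\in\bC$ be linearly independent over $\bQ$. If $\sum c_s\,du_s/u_s=dv$ in $\Omega_E$, then every $u_s$ lies in $\bC$.
\item[(D3)] (Pila--Tsimerman \cite[Theorem 1.3]{PT}.) Let $E$ carry finitely many commuting derivations $\partial_s$ with common field of constants $\bC$. For $1\le i\le n$, let $z_i,j_i^{(0)},\ldots,j_i^{(3)}\in E^\times$ satisfy $\partial_sj_i^{(m)}=j_i^{(m+1)}\partial_sz_i$ for $m\le2$, and let $(j_i^{(0)},\ldots,j_i^{(3)})$ satisfy the third order differential equation of $j$. Suppose that no $j_i^{(0)}$ is constant and that no two of them are related by a modular polynomial. Then
\[
\trdeg_\bC\bC\bigl(z_i,j_i^{(0)},j_i^{(1)},j_i^{(2)}:1\le i\le n\bigr)\ge3n+\operatorname{rank}(\partial_sz_i).
\]
\end{enumerate}

\section{Iterated integrals and rational M\"obius transformations}\label{sec:3}

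The letters relevant to this section form the space
\begin{equation}\label{eqn:alphabet}
\cW=\Lambda M_+\oplus\bigoplus_{x\in\bP^1(\bQ)}\bC[t_x]\,e_x .
\end{equation}

\begin{thm}\label{thm:shuffle}
Let $\cA$ be the smallest algebra of holomorphic functions on $\fH$ which contains $QM$ and is closed under taking primitives and under substitutions by $\GQ$.
\begin{enumerate}
\item[(i)] The map $J$ induces an isomorphism $\Lambda QM\otimes\bC\langle\cW\rangle\cong\cA$.
\item[(ii)] The functions $q_x$, $x\in\bP^1(\bQ)$, are algebraically independent over $\Frac\cA$.
\end{enumerate}
\end{thm}

As in \cite{Mat}, the point is to verify the hypothesis of (S3).

\subsection{Exact integrands}
In level one, the next lemma is \cite[Proposition 3.4]{Mat}.

\begin{lem}\label{lem:exact}
If $h\in K_0$ and $Dh\in V$, then $h$ is constant.
\end{lem}

\begin{proof}
The space $DK_0\cap V$ is stable under $H$, so we may assume that $v=Dh$ is homogeneous of weight $k$. Then $Hh=(k-2)h+c$ with $c\in\bC$. If $k\ne2$, we add a constant to $h$ so that $c=0$.

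We first show that $h\in K_M[\eps]$. The derivations $H$ and $\vartheta$ extend to an algebraic closure $\overline K_M$, on which $D=\vartheta+\eps H$. Suppose that $h$, as a rational function of $\eps$, has a pole at $\alpha\in\overline K_M$. Neither $H$ nor $D$ increases the order of this pole, so $\eps-\alpha$ divides both $H(\eps-\alpha)$ and $D(\eps-\alpha)$. The first condition gives $H\alpha=2\alpha$. Hence
\[
D(\eps-\alpha)=(\eps-\alpha)^2+(g-\vartheta\alpha-\alpha^2),
\]
and the second condition says that the last bracket is zero. But then $\tau+(\eps-\alpha)^{-1}$ is a constant, whereas $\tau$ is transcendental over $K_0$.

We may thus write $h=\sum_{i\le p}h_i\eps^i$ with $h_i\in K_M$ and $h_p\ne0$. If $f_1\in M_1$ is non-zero, then $K_M$ is the field of rational functions in $f_1$ over the field of modular functions, and $H=f_1\,\partial/\partial f_1$ on it. So $Hh_0=c$ forces $c=0$ also when $k=2$. Therefore each $h_i$ is a meromorphic modular form of weight $k-2-2i$.

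By \eqref{eqn:serre}, the coefficient of $\eps^{p+1}$ in $Dh$ is $(k-2-p)h_p$. Since $v\in V$ has weight $k$, it follows that $p=k-2$ and $v\in M_k$. The form $h_p$ has weight $2-k$, so $D^{k-1}h_p$ is modular of weight $k$ by Bol's identity. Moreover, $D^ph_p$ has degree $p$ in $\eps$, with leading coefficient $(-1)^pp!\,h_p$. The difference $h-(-1)^pD^ph_p/p!$ has weight $k-2$, degree less than $k-2$, and derivative in $K_M$. By the same leading coefficient computation, it is zero.

Hence $v$ is a non-zero multiple of $D^{k-1}h_p$. As $v$ is holomorphic on $\fH$ and at the cusps, so is $h_p$; at the cusps, use Bol's identity again. A holomorphic modular form of weight $2-k\le0$ is constant, so $v=0$.
\end{proof}

\begin{lem}\label{lem:alphabet}
The sum \eqref{eqn:alphabet} is direct, $\Lambda V=\cW\oplus D\Lambda$, and $\cW\cap DK=0$.
\end{lem}

\begin{proof}
We have $\Lambda V=\Lambda\oplus\Lambda\eps\oplus\Lambda M_+$. Suppose that $\sum_xp_xe_x\in\Lambda M_++D\Lambda$ with $p_x\in\bC[t_x]$. The coefficient of $\eps$ gives $\sum p_x=0$, so all $p_x$ are constant by \eqref{eqn:parfrac}. Then $\sum_{x\ne\infty}p_x/(\tau-x)\in D\Lambda$, so all $p_x$ vanish. This proves directness. Also $\cW+\Lambda=\Lambda V$ by \eqref{eqn:parfrac}, and $\Lambda$ is spanned by $D\Lambda$ and the $e_x-e_\infty$. Thus $\Lambda V=\cW\oplus D\Lambda$.

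Now let $h\in K$ with $Dh\in\Lambda V$, and expand $h=\sum_{m\le m_0}h_m\tau^m$ in $K_0((1/\tau))$. The coefficients $Dh_m+(m+1)h_{m+1}$ of $Dh$ lie in $V$, which contains $\bC$. By Lemma \ref{lem:exact} and descending induction, all $h_m$ are constant. So $h\in\bC(\tau)$. The finite poles of $h$ are poles of $Dh$, whence $h\in\Lambda$. Therefore $\cW\cap DK=\cW\cap D\Lambda=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shuffle}}\label{ssec:shuffle}
(i) The map is injective by Lemma \ref{lem:alphabet} and (S3). Its image $\cA'$ lies in $\cA$, because $\cA$ contains $\tau$ and hence all $t_x$.

Starting from \eqref{eqn:decomp}, integration by parts and induction on the weight give
\[
\Lambda QM=\Lambda V+D(\Lambda QM)=\cW+D(\Lambda QM).
\]
For $w\in\cW$ and $u\in\Lambda QM$, a primitive of $(w+Du)J[w_1|\ldots|w_\ell]$ is
\[
J[w|w_1|\ldots|w_\ell]+uJ[w_1|\ldots|w_\ell]-\int uw_1J[w_2|\ldots|w_\ell]\,d\tau,
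\]
where the last term is absent if $\ell=0$. By induction on $\ell$, the algebra $\cA'$ is closed under taking primitives. It is therefore the closure of $\Lambda QM$ under this operation. That closure is stable under $\GQ$, since $\Lambda QM$ is stable and $D(\gamma\tau)\in\Lambda$. So $\cA'=\cA$.

(ii) Otherwise, by (D1), a non-trivial monomial $u=\prod q_x^{m_x}$ equals $A/B$, with $A$ and $B$ coprime in the polynomial ring $K\otimes\bC\langle\cW\rangle$. As $Du/u\in K$, the polynomial $B$ divides $DB$. Since $D$ does not increase length, $DB\in KB$. After scaling $B$ by an element of $K$, some word of maximal length has coefficient $1$ in $B$. This word has coefficient $0$ in $DB$, so $DB=0$. Hence $B\in K$, and likewise $A\in K$.

Thus $u\in K_0(\tau)$, so $Du/u=2\pi\ii\sum m_xDt_x$ has at most simple poles at finite values of $\tau$. This forces $m_x=0$ for $x\ne\infty$. Finally $m_\infty=0$ by Mahler's theorem, a contradiction. \qed

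\subsection{Functional equations}\label{ssec:funceq}
Let $\cI$ be the closure of $QM$ under taking primitives. The argument of Section \ref{ssec:shuffle}, with $\bC[\tau]$ in place of $\Lambda$, shows that
\begin{equation}\label{eqn:I}
\cI\cong QM[\tau]\otimes\bC\langle\cW_\infty\rangle,\qquad\cW_\infty=\bC[\tau]M_+\oplus\bC[\tau]\eps .
\end{equation}
The same holds for the quasimodular forms of any fixed congruence subgroup. In particular, $\cI^{QM}$ is generated over $\bC[\tau,E_2,E_4,E_6]$ by iterated integrals with letters $\tau^m\eps$ and $\tau^mf$, where $f$ has level one and weight at least four.

The algebra $\cI$ is stable under the affine elements of $\GQ$. So $\{F\circ\gamma:F\in\cI\}$ depends only on $x=\gamma^{-1}\infty$, and we denote it by $\cI_x$. By change of variables, $K\cI_x=K\cdot J(\bC\langle\cW_x\rangle)$, where for $x\ne\infty$
\[
\cW_x=\{(w\circ\gamma_x)\,Dt_x:w\in\cW_\infty\}=\bigoplus_{k>0}(\tau-x)^{k-2}\bC[t_x]M_k\ \oplus\ \bC[t_x]e_x .
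\]
Each $\cW_x$ contains the space $\cW_{\rm cr}$ spanned by the critical letters $\tau^mf$, with $f\in M_k$ and $0\le m\le k-2$. Partial fractions give
\[
\cW/\cW_{\rm cr}=\bigoplus_x\cW_x/\cW_{\rm cr}.
\]
Choose accordingly an ordered basis $B=B_{\rm cr}\sqcup\bigsqcup_xB_x$ of $\cW$, such that $B_{\rm cr}$ is a basis of $\cW_{\rm cr}$ and $B_{\rm cr}\sqcup B_x$ is a basis of $\cW_x$. Let $K_{\rm cr}$ be the field generated over $K$ by $J(\bC\langle\cW_{\rm cr}\rangle)$. It is stable under $\GQ$.

\begin{thm}\label{thm:cusps}
Let $S_x$ consist of $q_x$ and the integrals of those Lyndon words in $B_{\rm cr}\sqcup B_x$ which contain a letter from $B_x$. Then $K(\cI_x,q_x)=K_{\rm cr}(S_x)$, and the disjoint union of all the $S_x$ is algebraically independent over $K_{\rm cr}$.
\end{thm}

\begin{proof}
The first assertion follows from (S1) for $\cW_x$. The Lyndon words which occur for different $x$ are different, and none of them is a word in $B_{\rm cr}$. So the second assertion follows from Theorem \ref{thm:shuffle} and (S1) for $\cW$.
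\end{proof}

\begin{cor}\label{cor:funceq}
For $F\in\cI$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $F$ is a polynomial in $\tau$, quasimodular forms and iterated integrals of critical letters.
\item[(ii)] For some $\gamma\in\GQ$ with $\gamma\infty\ne\infty$, the function $F\circ\gamma$ is algebraic over $K(\cI,q)$.
\item[(iii)] The functions $F\circ\gamma$, $\gamma\in\SL_2(\bZ)$, generate a field of finite transcendence degree.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eqn:I} and (S1), condition (i) means that $F\in K_{\rm cr}$. It implies (ii), since $K_{\rm cr}$ is stable under $\GQ$. It implies (iii), since the critical integrands for $\Gamma(N)$ of bounded weight span a finite-dimensional $\SL_2(\bZ)$-stable space.

Suppose that $F\notin K_{\rm cr}$, and let $x=\gamma^{-1}\infty$. Then $F\circ\gamma$ lies in $K_{\rm cr}(S_x)$ but not in $K_{\rm cr}$. So it is transcendental over $K_{\rm cr}(S_y:y\ne x)$. This excludes both (ii) and (iii).
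\end{proof}

\begin{exmp}
Let $F_m=\int\Delta(\tau)\tau^md\tau$. For $0\le m\le10$, the function $F_m(-1/\tau)$ equals $\pm F_{10-m}(\tau)$ plus a constant. For $m\ge11$, it is transcendental over the field generated by $q$ and all of $\cI$.
\end{exmp}

\section{Infinitesimal symmetries}\label{sec:4}

Let $L$ be the field generated by $\cA$ and the functions $q\circ\gamma$, $\gamma\in\GQ$. We call the integrals of Lyndon words in $B$ the \emph{Lyndon generators}. Together with the $q_x$, they form a transcendence basis of $L$ over $K$.

\subsection{The Lie algebra $\fg$}
Let $\fs\cong\mathfrak{sl}_2(\bC)$ be the space of polynomials $P\in\bC[\tau]$ of degree at most two, with bracket $[P,Q]=PQ'-QP'$. For $P\in\fs$, define a derivation $\xi_P$ of $K$ by
\[
\xi_P\tau=P,\qquad\xi_Pf=-\tfrac k2P'f\quad(f\in M_k),\qquad\xi_P\eps=-P'\eps-\tfrac12P''.
\]
It preserves $\Lambda QM$. Using \eqref{eqn:serre}, one checks on these generators that $[D,\xi_P]=P'D$ and $[\xi_P,\xi_Q]=\xi_{[P,Q]}$.

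\begin{dfn}
Let $\fg$ be the set of $\bC$-linear derivations $\xi$ of $L$ such that $\xi|_K=\xi_P$ and $[D,\xi]=P'D$ for some $P\in\fs$.
\end{dfn}

By the Jacobi identity, $\fg$ is a Lie algebra, and $\xi\mapsto P$ is a homomorphism $\fg\to\fs$. Its kernel $\fu$ consists of the $K$-linear derivations which commute with $D$. For $\eta\in\fu$, the quotients $\eta q_x/q_x$ are constant, and induction on $\ell$ gives
\begin{equation}\label{eqn:eta}
\eta J[w_1|\ldots|w_\ell]=\sum_{i=0}^{\ell-1}J[w_1|\ldots|w_i]\;c_\eta[w_{i+1}|\ldots|w_\ell],
\end{equation}
where $c_\eta(\Phi)=(\eta J\Phi)(\tau_0)$ for $\Phi\in\bC\langle\cW\rangle$. By the Leibniz rule, $c_\eta$ vanishes on shuffle products of two non-empty words.

For $\lambda\in\cW^*$, the map $[w_1|\ldots|w_\ell]\mapsto\lambda(w_\ell)[w_1|\ldots|w_{\ell-1}]$ is a derivation of the shuffle product. It defines an element $\eta_\lambda\in\fu$ which kills all $q_x$.

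\begin{prop}\label{prop:g}
\begin{enumerate}
\item[(i)] The map $\fg\to\fs$ is surjective.
\item[(ii)] Let $E$ be an extension field of $L$, and let $\nu\in\Omega_L\otimes_LE$. If $\nu$ pairs to zero with $\fu$, then $\nu\in\Omega_K\otimes_KE$. If $\nu$ pairs to zero with $D$ and with $\fg$, then $\nu=0$.
\item[(iii)] For every $u\in L$, the $\bC$-vector space $\fg u$ is finite-dimensional.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We extend $\xi_P$ to $\cA$ by induction on length. If $y$ is a Lyndon generator, then $Dy$ is a polynomial over $\Lambda QM$ in shorter ones. Let $\xi y\in\cA$ be any primitive of $(\xi+P')Dy$. Then put $\xi q_x=(2\pi\ii\,\xi t_x+a_x)q_x$ with arbitrary $a_x\in\bC$. This determines a derivation $\xi$ of $L$. The derivation $[D,\xi]-P'D$ vanishes on $K$ and on a transcendence basis over $K$, so it is zero.

(ii) Write $\nu$ as an element of $\Omega_K\otimes E$ plus a finite linear combination of the $dy$ and the $dq_x$. The construction in (i), with $P=0$, gives an element of $\fu$ which sends a given $q_x$ to itself and kills all other members of the transcendence basis. So no $dq_x$ occurs in $\nu$. For a Lyndon generator $y$, it also gives an element of $\fu$ which sends $y$ to $1$ and kills all other Lyndon generators of at most the same length. Applying this to a generator of maximal length occurring in $\nu$, we see that no $dy$ occurs either.

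For the second assertion, use the basis $dj,d\tau,d\Delta,d\eps$ of $\Omega_K$. The derivation $\xi_P$ pairs with it to give $(0,P,-6P'\Delta,-P'\eps-P''/2)$. For $P=1,\tau,\tau^2$, these vectors are linearly independent over $K$. Since $Dj\ne0$, the claim follows.

(iii) The elements $u$ with this property form a subfield of $L$. Since $\fu$ has finite codimension in $\fg$, this subfield contains $K$ and all $q\circ\gamma$, and by \eqref{eqn:eta} it contains all iterated integrals of words in $\cW$.
\end{proof}

\subsection{Coefficients}
A \emph{coefficient} of $u\in L$ is a linear form $\xi\mapsto\mu(\xi u)$ on $\fg$, where $\mu\colon L\to\bC$ is $\bC$-linear. For a subfield $L'\subset L$, let $\fg^\vee(L')$ be the span of the coefficients of its elements. By the Leibniz rule, it is already spanned by the coefficients of any set of generators of $L'$. Put $\fg^\vee=\fg^\vee(L)$. By Proposition \ref{prop:g}(iii), for $u\in L'$ the map $\xi\mapsto\xi u$ is an element of $\fg^\vee(L')\otimes L$.

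The coadjoint action $(\xi\cdot\omega)(\zeta)=-\omega([\xi,\zeta])$ preserves $\fg^\vee$. Indeed, $\zeta\mapsto\mu(\xi\zeta u)$ is a coefficient of $u$, and $\zeta\mapsto\mu(\zeta\xi u)$ is a coefficient of $\xi u$.

\begin{lem}\label{lem:dual}
\begin{enumerate}
\item[(i)] Every linear form on $\fg^\vee$ is evaluation at a unique element of $\fg$.
\item[(ii)] Every $\eta\in\fu$ acts locally nilpotently on $\fg^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Applying a linear form $\varphi$ to the tensors $(\xi\mapsto\xi u)\in\fg^\vee\otimes L$ defines a map $\xi_\varphi\colon L\to L$. Finitely many elements $u$ involve only a finite-dimensional subspace of $\fg^\vee$, on which $\varphi$ is evaluation at some element of $\fg$. So $\xi_\varphi$ agrees with an element of $\fg$ on each finite subset of $L$. Each condition in the definition of $\fg$ involves only finitely many elements of $L$, since $P=\xi\tau$. Hence $\xi_\varphi\in\fg$, and it induces $\varphi$. Uniqueness is clear.

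(ii) Let $\zeta\in\fg$ and $m\ge2$. Then $(\operatorname{ad}\eta)^m\zeta$ is a bracket of $m$ elements of $\fu$, one of them being $[\eta,\zeta]$. It therefore kills $K$ and all $q\circ\gamma$, and by \eqref{eqn:eta} it kills all iterated integrals of length less than $m$.
\end{proof}

Let $u$ be a monomial, with integer exponents, in the functions $q\circ\gamma$ and $\Delta\circ\gamma$. Then $\log u\in\cA$. The closed form
\[
\chi_u=\frac{du}{u}-d(\log u)\in\Omega_L
\]
pairs to zero with $D$. From $[D,\xi]=P'D$ we get $D\langle\chi_u,\xi\rangle=(\xi+P')\langle\chi_u,D\rangle=0$. So $\langle\chi_u,\xi\rangle$ is constant for $\xi\in\fg$, and $\chi_u$ defines an element of $\fg^\vee$, which we denote by the same symbol. Since the form is closed, it vanishes on $[\fg,\fg]$. In other words, $\fg\cdot\chi_u=0$.

\subsection{Nilpotent submodules}
For $\gamma\in\GQ$ put
\[
\cW^\gamma=\bC[\gamma\tau]\,e_\gamma\oplus\bigoplus_{k>0,\ k\ne2}\Lambda M_k\ \subset\ \cW .
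\]
For a subset $\cG\subset\GQ$, let $L_\cG$ be the field generated over $K$ by the functions $q\circ\gamma$ and the spaces $J(\bC\langle\cW^\gamma\rangle)$, for $\gamma\in\cG$. Let $U_\cG$ be the multiplicative group generated by the $q\circ\gamma$ and $\Delta\circ\gamma$ with $\gamma\in\cG$, taken modulo constants. The description of $\cI^{QM}$ in Section \ref{ssec:funceq} and a change of variables show that
\begin{equation}\label{eqn:contain}
F\circ\gamma\in L_\cG\qquad\text{for all }F\in\cI^{QM}[q]\text{ and }\gamma\in\cG .
\end{equation}

The next proposition is the key to the main theorem.

\begin{prop}\label{prop:nilp}
Let $\fm\subset\fg^\vee$ be a $\fg$-submodule. Suppose that every $P\in\fs$ has a lift to $\fg$ which acts locally nilpotently on $\fm$. Then every element of $\fm\cap\fg^\vee(L_\cG)$ is a linear combination of forms $\chi_u$ with $u\in U_\cG$.
\end{prop}

\begin{proof}
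Since $\fg$ kills the $\chi_u$, we may assume that all of them lie in $\fm$. Say that $\omega\in\fg^\vee$ is \emph{represented} by $\Phi\in\bC\langle\cW\rangle$ if $\omega(\eta)=c_\eta(\Phi)$ for all $\eta\in\fu$. Put $\cW^\circ=M_2\oplus\bigoplus_x\bC e_x$.

\smallskip
\emph{Step 1: if $\omega\in\fm$ is represented by a letter $w\in\cW$, then $w\in\cW^\circ$.}
The operator $\rho_P=\xi_P+P'$ preserves $\Lambda V$ and $\Lambda$. Let $\xi\in\fg$ lift $P$. By Lemma \ref{lem:alphabet}, there is a letter $\tilde w\in\cW$ congruent to $\rho_Pw$ modulo $D\Lambda$. Since $D\xi J[w]=\rho_Pw$, we have $\xi J[w]-J[\tilde w]\in\Lambda$. For $\eta\in\fu$ the function $\eta J[w]$ is constant, so
\[
(\xi\cdot\omega)(\eta)=-[\xi,\eta]J[w]=\eta\xi J[w]=c_\eta[\tilde w].
\]
Thus $\xi\cdot\omega$ is represented by $\tilde w$. A representing letter is unique, as one sees by evaluating at the $\eta_\lambda$. The hypothesis therefore gives $\rho_P^mw\in\Lambda$ for large $m$.

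Write $w\equiv\sum_fR_ff$ modulo $\Lambda$, where $R_f\in\Lambda$ and $f$ runs over $\eps$ and a homogeneous basis of $M_+$. If $f$ has weight $k$, then
\[
\rho_P(Rf)\equiv\bigl(PR'+(1-\tfrac k2)P'R\bigr)f\pmod\Lambda .
\]
Taking $P=1$, we see that $R_f$ is a polynomial. For $P=\tau-z$, the operator in brackets multiplies $(\tau-z)^m$ by $m+1-k/2$. So $R_f$ is a multiple of $(\tau-z)^{k/2-1}$ for every $z\in\bC$. Hence either $R_f=0$, or $k=2$ and $R_f$ is constant. By \eqref{eqn:alphabet} and \eqref{eqn:parfrac}, this means that $w\in\cW^\circ$.

\smallskip
\emph{Step 2: reduction to length one.}
Let $\omega\in\fm\cap\fg^\vee(L_\cG)$. On $\fu$, the coefficients of elements of $K$ vanish, and those of $q\circ\gamma$ are multiples of $\chi_{q\circ\gamma}$. We subtract a combination of the $\chi_{q\circ\gamma}$, $\gamma\in\cG$, and use \eqref{eqn:eta}. This reduces us to the case of an $\omega\in\fm$ represented by some
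\[
\Phi\in\sum_{\gamma\in\cG}\bC\langle\cW^\gamma\rangle .
\]
Choose such a $\Phi$ of minimal length $\ell$, and let $\Phi_\ell$ be its component of length $\ell$. We claim that $\ell\le1$.

Define a projection $\pr\colon\cW\to\cW^\circ$ as follows. It kills $\Lambda M_k$ for $k\ne2$. It sends $Rf$ to $R(\tau_0)f$ for $R\in\Lambda$ and $f\in M_2$, and it sends $Re_x$ to $R(\tau_0)e_x$ for $R\in\bC[t_x]$. Then $\pr(\cW^\gamma)=\bC e_\gamma$.

Suppose that $\ell\ge2$. For $\lambda_1,\ldots,\lambda_{\ell-1}\in\cW^*$, the form
\[
\omega'(\zeta)=\omega\bigl([\eta_{\lambda_1},[\ldots,[\eta_{\lambda_{\ell-1}},\zeta]\ldots]]\bigr)
\]
lies in $\fm$. Let $\eta\in\fu$, and let $\lambda$ be the restriction of $c_\eta$ to $\cW$. Each element of $\fu$ lowers length, so \eqref{eqn:eta} gives
\[
\omega'(\eta)=\bigl\langle[\lambda_1,[\ldots,[\lambda_{\ell-1},\lambda]\ldots]],\ \Phi_\ell\bigr\rangle .
\]
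The right hand side is $\lambda(w)$ for a letter $w$ independent of $\eta$. By Step 1, we have $w\in\cW^\circ$.

Hence $\Phi_\ell$ is orthogonal to every such bracket in which $\lambda$ vanishes on $\cW^\circ$. These brackets span the degree $\ell$ part of the ideal generated by $(\cW^\circ)^\perp$ in the free Lie algebra on $\cW^*$. Every $\lambda\in\cW^*$ is congruent to $\lambda\circ\pr$ modulo $(\cW^\circ)^\perp$. So for each Lie polynomial $Z$ of degree $\ell$,
\[
\langle Z,\Phi_\ell\rangle=\langle Z,\pr^{\otimes\ell}\Phi_\ell\rangle=0,
\]
because $\pr^{\otimes\ell}\Phi_\ell$ is a combination of the symmetric tensors $e_\gamma^{\otimes\ell}$. By (S2), all $c_\eta$ vanish on $\Phi_\ell$. Then $\Phi-\Phi_\ell$ also represents $\omega$, contrary to minimality.

\smallskip
\emph{Step 3: conclusion.}
Now $\omega$ is represented by a letter $w\in\sum_{\gamma\in\cG}\cW^\gamma$. By Step 1, $w=\pr w=\sum_{\gamma\in\cG}b_\gamma e_\gamma$ with $b_\gamma\in\bC$. The form $\chi_{\Delta\circ\gamma}$ is represented by $-e_\gamma$. So $\omega_0=\omega+\sum b_\gamma\chi_{\Delta\circ\gamma}\in\fm$ vanishes on $\fu$, and is a linear form on $\fs$.

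For $z\in\bC$, every positive power of $\operatorname{ad}(\tau-z)$ on $\fs$ has image spanned by $1$ and $(\tau-z)^2$. By the nilpotence hypothesis, $\omega_0$ vanishes on these elements for all $z$. They span $\fs$, so $\omega_0=0$.
\end{proof}

\section{The Ax--Schanuel theorem}\label{sec:5}

We can now state the general form of our result.

\begin{thm}\label{thm:main}
Let $\tau_1,\ldots,\tau_n\colon Y\to\fH$ be inequivalent, and let $r$ be the generic rank of $(\tau_1,\ldots,\tau_n)$. Let $\cG_1,\ldots,\cG_n\subset\GQ$, and let $\delta$ be the rank of the group of all $(u_1,\ldots,u_n)\in\prod_iU_{\cG_i}$ for which $\prod_iu_i(\tau_i)$ is constant. For each $i$, let $F_{i,1},\ldots,F_{i,m_i}\in L_{\cG_i}$ be algebraically independent over $\bC$. Then
\[
\trdeg_\bC\bC\bigl(F_{i,s}(\tau_i):1\le i\le n,\ 1\le s\le m_i\bigr)\ \ge\ \sum_im_i-(n-r)-\delta .
\]
\end{thm}

By \eqref{eqn:contain}, this applies to elements of $\cI^{QM}[q]$ at any finite set of non-constant arguments. One chooses an argument $\tau_i$ in each $\GQ$-class and writes the others as $\gamma\tau_i$ with $\gamma\in\cG_i$. The relations within one class are those described in Section \ref{sec:3}.

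\subsection{The space of relations}
We may assume that $Y$ is a polydisc. Let $\cM$ be its field of meromorphic functions. Since $\tau_i$ is not constant, $u\mapsto u(\tau_i)$ embeds $L$ in $\cM$. These embeddings define a ring homomorphism $L^{\otimes n}\to\cM$.

Let $\cO$ be the localization of $L^{\otimes n}$ at the kernel. Let $\fp$ be its maximal ideal and $\cE\subset\cM$ its residue field, and write $a\mapsto\bar a$ for the residue map. The Lie algebra $\fg^n$ acts on $\cO$ by derivations, and so does the derivation $D_i$ given by $D$ in the $i$-th factor.

Consider the $\cE$-vector spaces
\[
T=\Omega_\cO\otimes_\cO\cE=\bigoplus_{i=1}^n\Omega_L\otimes_{L,\tau_i}\cE,\qquad N=\ker(T\to\Omega_\cE).
\]
By the conormal sequence, $N=\{dF:F\in\fp\}$. The \emph{unexpected} relations form the subspace
\[
N_0=\{dF:F,D_1F,\ldots,D_nF\in\fp\},
\]
which is the kernel of the map $N\to\cE^n$ given by pairing with the $D_i$. Let $\cT\subset\cE^n$ be the orthogonal complement of the image of this map.

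For a coordinate vector field $\partial$ on $Y$, the chain rule reads
\begin{equation}\label{eqn:chain}
\partial\bar a=\sum_i\partial\tau_i\cdot\overline{D_ia}\qquad(a\in\cO).
\end{equation}
Taking $a\in\fp$, we see that $(\partial\tau_i)_i\in\cT\otimes_\cE\cM$. Hence $\dim\cT\ge r$, and
\begin{equation}\label{eqn:expected}
\dim N/N_0=n-\dim\cT\le n-r .
\end{equation}

By Proposition \ref{prop:g}, pairing with $\fg^n$ embeds the space of elements of $T$ which pair to zero with all $D_i$ into $(\fg^\vee)^n\otimes_\bC\cE$. We regard $N_0$ as a subspace of the latter, and put $\fn=N_0\cap(\fg^\vee)^n$.

\subsection{Two lemmas}
The first lemma, and part (i) of the second, adapt arguments of \cite{Ax} and \cite{BCFN} to the Lie algebra $\fg$.

\begin{lem}\label{lem:const}
We have $N_0=\fn\otimes_\bC\cE$.
\end{lem}

\begin{proof}
We show that the subspace $N_0\otimes_\cE\cM$ of $(\fg^\vee)^n\otimes\cM$ is stable under each coordinate vector field $\partial$, acting on the second factor. Let $dF\in N_0$ and $\xi\in\fg^n$. The commutator $[D_i,\xi]$ is a multiple of $D_i$, and $D_iF\in\fp$. So \eqref{eqn:chain} gives
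\[
\partial\,\overline{\xi F}=\sum_i\partial\tau_i\cdot\overline{\xi D_iF}.
\]
Since $(\partial\tau_i)_i\in\cT\otimes\cM$, it suffices to show that $\sum_ib_i\,d(D_iF)\in N_0$ for $b\in\cT$. This element lies in $N$. Its pairing with $D_l$ is $\sum_ib_i\overline{D_i(D_lF)}$, which vanishes because $D_lF\in\fp$ and $b\in\cT$.

Now intersect $N_0\otimes\cM$ with $A\otimes\cM$, where $A\subset(\fg^\vee)^n$ is finite-dimensional. Take the basis of this intersection in reduced echelon form with respect to a basis of $A$. The derivative of a basis vector lies in the intersection and has zero pivot entries, so it vanishes. Hence the basis vectors lie in $A$. They lie in $N_0$, since $(N_0\otimes\cM)\cap(A\otimes\cE)\subset N_0$.
\end{proof}

\begin{lem}\label{lem:h}
Let $\fh\subset\fg^n$ be the annihilator of $\fn$.
\begin{enumerate}
\item[(i)] We have $\fh\cdot\fn\subset\fn$.
\item[(ii)] Each of the $n$ projections $\fh\to\fg$ is surjective.
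\item[(iii)] The projection $\fh\to\fs^n$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\xi\in\fh$. By Lemma \ref{lem:const}, the linear form $\langle\,\cdot\,,\xi\rangle$ on $N$ factors through $N/N_0\subset\cE^n$. So there are $b_i\in\cO$ such that $X=\xi+\sum b_iD_i$ satisfies $X\fp\subset\fp$.

Let $dF\in\fn$, and let $Z$ be either some $D_l$ or an element of $\fg^n$. Then $ZF\in\bC+\fp$, so $XZF\in\fp$, and
\[
ZXF\equiv-[X,Z]F\pmod\fp .
\]
For $\zeta\in\fg^n$, both $[X,D_l]$ and $[X,\zeta]-[\xi,\zeta]$ are $\cO$-linear combinations of the $D_i$. Therefore $D_lXF\in\fp$ and $\zeta XF\equiv-[\xi,\zeta]F$. This says that $d(XF)$ lies in $\fn$ and equals $\xi\cdot dF$.

(ii) By Lemma \ref{lem:dual}(i), if a subspace $A\subset(\fg^\vee)^n$ meets $\fn$ trivially, then every linear form on $A$ is induced by an element of $\fh$. Take for $A$ the $i$-th summand. By Proposition \ref{prop:g}(ii), an element of $\fn\cap A$ lies in the $i$-th summand of $T$. That summand injects into $\Omega_\cE$, so the element is zero.

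(iii) Take for $A$ the space of linear forms on $\fs^n$. It lies in $(\fg^\vee)^n$, since the linear forms on $\fs$ are the coefficients of $\tau$. Let $\cE',N',N_0',\cT'$ be defined like $\cE,N,N_0,\cT$, with $K$ in place of $L$. By Proposition \ref{prop:g}(ii) and the injectivity of $\Omega_{\cE'}\otimes\cE\to\Omega_\cE$, we have $\fn\cap A\subset N_0'\otimes_{\cE'}\cE$. So it suffices to prove that $N_0'=0$.

For $b\in\cT'$, the operator $\sum b_iD_i$ induces a derivation of $\cE'$ which sends $\tau_i$ to $b_i$. These derivations are closed under brackets. The members of a basis of $\cT'$ in reduced echelon form commute, since their brackets have zero pivot entries. By \eqref{eqn:chain}, an element killed by all of them is constant on $Y$.

No two of the $j(\tau_i)$ are related by a modular polynomial. Otherwise $Y$ would be a countable union of analytic sets $\{\tau_i=\gamma\tau_l\}$, and hence equal to one of them. So (D3) applies, and gives $\trdeg_\bC\cE'\ge3n+\dim\cT'$. On the other hand, $K$ has transcendence degree four, so
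\[
\trdeg_\bC\cE'=4n-\dim N'=3n+\dim\cT'-\dim N_0' .
\]
Thus $N_0'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}
Let $\fm_i\subset\fg^\vee$ be the $i$-th projection of $\fn$. It is a $\fg$-submodule, by Lemma \ref{lem:h}(i) and (ii). We check that it satisfies the hypothesis of Proposition \ref{prop:nilp}.

Let $P\in\fs$. By Lemma \ref{lem:h}(iii), there is $\xi=(\xi_1,\ldots,\xi_n)\in\fh$ such that $\xi_i$ lifts $P$ and $\xi_l\in\fu$ for $l\ne i$. Let $\nu\in\fn$. By Lemma \ref{lem:dual}(ii), for large $m$ all components of $\xi^m\cdot\nu\in\fn$ other than the $i$-th vanish. We saw in the proof of Lemma \ref{lem:h}(ii) that such an element of $\fn$ is zero. So $\xi_i$ acts locally nilpotently on $\fm_i$.

Put
\[
T_1=\bigoplus_i\Omega_{L_{\cG_i}}\otimes\cE\subset T,\qquad\fn_1=\fn\cap\bigoplus_i\fg^\vee(L_{\cG_i}).
\]
By Lemma \ref{lem:const}, we have $N_0\cap T_1\subset\fn_1\otimes\cE$. By Proposition \ref{prop:nilp}, every $\nu\in\fn_1$ lies in the image of the linear map
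\[
\chi\colon\Bigl(\prod_iU_{\cG_i}\Bigr)\otimes_\bZ\bC\longrightarrow(\fg^\vee)^n,\qquad(u_i)_i\otimes1\longmapsto(\chi_{u_i})_i .
\]
Write a preimage of $\nu$ as $\sum_su^{(s)}\otimes c_s$, with $c_s$ linearly independent over $\bQ$. Put $v_s=\prod_iu_i^{(s)}(\tau_i)$, so that $v_s$ and $\log v_s$ lie in $\cE$.

The element $\nu\in T$ equals the corresponding combination of the differential forms $\chi_u$, since both pair to zero with the $D_i$ and they agree on $\fg^n$. As $\nu\in N$, we obtain
\[
\sum_sc_s\frac{dv_s}{v_s}=d\Bigl(\sum_sc_s\log v_s\Bigr)\qquad\text{in }\Omega_\cE .
\]
By (D2), every $v_s$ is constant. So $\fn_1$ is contained in the span of the $\chi(u)$, where $u$ runs over the group whose rank is $\delta$. Together with \eqref{eqn:expected}, this gives
\[
\dim(N\cap T_1)\le n-r+\delta .
\]
The differentials $dF_{i,s}$ are linearly independent in $T_1$. The span of their images in $\Omega_\cE$ therefore has dimension at least $\sum m_i-(n-r)-\delta$. This dimension is the transcendence degree in question. \qed

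\subsection{Consequences in level one}

\begin{cor}\label{cor:levelone}
Let $\tau_1,\ldots,\tau_n$ be inequivalent, of generic rank $r$. Let $\delta$ be the rank of the group of all $(a,b)\in\bZ^n\times\bZ^n$ for which $\prod_iq(\tau_i)^{a_i}\Delta(\tau_i)^{b_i}$ is constant. If $F_1,\ldots,F_m\in\cI^{QM}[q]$ are algebraically independent, then
\[
\trdeg_\bC\bC\bigl(F_s(\tau_i):1\le s\le m,\ 1\le i\le n\bigr)\ge nm-(n-r)-\delta .
\]
Moreover, $\delta\le n-r$.
\end{cor}

\begin{proof}
For the inequality, take $\cG_i=\{1\}$ in Theorem \ref{thm:main} and use \eqref{eqn:contain}. Now apply it to the algebraically independent functions $q,\Delta,\tau,\log\Delta$. Their values at the $\tau_i$ satisfy $\delta$ independent monomial relations and $\delta$ independent linear relations. Hence $4n-2\delta\ge4n-(n-r)-\delta$.
\end{proof}

\begin{exmp}
Let $n=2$ and $r=1$, and suppose that the $F_s$ include $q,\Delta,\tau,\log\Delta$. If $\tau_2=\tau_1+\sqrt2$, or if $\Delta(\tau_2)=\Delta(\tau_1)^2$, then $\delta=1$ and there are two independent relations. So the bound is attained, and neither $q$ nor $\Delta$ can be omitted from the definition of $\delta$.
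\end{exmp}

We also obtain a theorem of Ax--Lindemann type, for arguments which are algebraic in either of the coordinates $\tau$ and $q$.

\begin{cor}
Let $\tau_1,\ldots,\tau_n$ be inequivalent, of generic rank $r$. Suppose that one of the fields $\bC(\tau_1,\ldots,\tau_n)$ and $\bC(q(\tau_1),\ldots,q(\tau_n))$ has transcendence degree $r$. If $F_1,\ldots,F_m\in\cI^{QM}$ are algebraically independent over $\bC(\tau)$, then the $nm$ functions $F_s(\tau_i)$ are algebraically independent over $\bC(\tau_i,q(\tau_i):1\le i\le n)$.
\end{cor}

\begin{proof}
We use the notation of Section \ref{ssec:proof}, with $\cG_i=\{1\}$. Let $S\subset T_1$ be spanned by the $n$ copies of $d\tau$ in the first case, and by the $n$ copies of $dq$ in the second. By assumption, $N\cap S$ has dimension $n-r$, and clearly $N_0\cap S=0$. So $N=(N\cap S)\oplus N_0$ by \eqref{eqn:expected}. Hence $N\cap T_1$ lies in the span of $S$ and the forms $\chi(u)$, where $u$ runs over the monomials which are constant on $Y$.

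In this span, the coefficient of each copy of $d\Delta/\Delta$ is the negative of the coefficient of the corresponding copy of $d(\log\Delta)$. If the monomial $u$ is constant on $Y$, then $du/u\in N\cap T_1$, and this element involves no $d(\log\Delta)$. So $u$ does not involve $\Delta$.

It follows that $N\cap T_1$ lies in the span of the copies of $d\tau$ and $dq$. The copies of the $dF_s$ are linearly independent modulo that span, since $q$ is transcendental over $\Frac\cA$. The same therefore holds for their images in $\Omega_\cE$, which is the assertion.
\end{proof}

For instance, the polynomial generators of $\cI^{QM}$ over $\bC[\tau]$, evaluated at $\tau$, $\tau+\sqrt2$ and $\tau^2$ on a common domain, are algebraically independent.

\begin{rmk}
Weight two integrands of higher level are included in Section \ref{sec:3}, but apart from the $e_\gamma$ they are left out of Theorem \ref{thm:main}. They produce relations of a different origin. For example, the logarithm of Legendre's function $\lambda$ is a primitive of a modular form of weight two, so the equation $\lambda(\tau_2)=2\lambda(\tau_1)$ entails a second relation. Abel's theorem on modular curves and the functional equations of polylogarithms in $\lambda$ give further examples. We do not classify these.
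\end{rmk}

\end{document}
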